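\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\W}[1]{\langle #1\rangle}

\title{A short proof of uniform regularity for viscous compressible flows at low Mach number in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masmoudi, Rousset and Sun proved that the isentropic compressible Navier--Stokes system, with Navier-slip boundary condition and ill-prepared data, has a strong solution whose lifespan and conormal norms are controlled independently of the Mach number. We give a short proof of their theorem. The vorticity is estimated first, as a solution of the heat equation, and the other first derivatives are then recovered through the effective viscous flux. The argument closes on a single $L^2$-based norm, and the $L^\infty$ bounds follow afterwards from linear estimates. It also shows that this norm is propagated without loss of derivatives.
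\end{abstract}

\maketitle

\section{Introduction}

We study the isentropic compressible Navier--Stokes system with Mach number $\ep\in(0,1]$ in a bounded domain $\Omega\subset\mathbb R^3$:
\begin{equation}\label{CNS}
\p_t\rho+\dv(\rho u)=0,\qquad \p_t(\rho u)+\dv(\rho u\otimes u)-\dv\cL u+\frac{\na P(\rho)}{\ep^2}=0 .
\end{equation}
The pressure law is smooth, with $P'>0$ on $(0,\infty)$. The viscous stress is $\cL u=2\mu\mathbb Su+\lambda(\dv u)\mathrm{Id}$, where $\mathbb Su$ is the symmetric part of $\na u$, $\mu>0$ and $2\mu+3\lambda>0$. With $n$ the outward unit normal, $\Pi=\mathrm{Id}-n\otimes n$ and $a\in\mathbb R$, the Navier-slip condition reads
\begin{equation}\label{BC}
u\cdot n=0,\qquad \Pi(\mathbb Su\,n)+a\Pi u=0\qquad\text{on }\p\Omega .
\end{equation}

To justify the limit $\ep\to0$ for strong solutions, one needs bounds on a time interval that does not shrink with $\ep$. Without boundaries such bounds go back to Klainerman and Majda \cite{KM}. For the Euler system in a domain they are due to Schochet \cite{Sch} and Alazard \cite{Al}. The limit of weak solutions of \eqref{CNS} was treated by Lions and Masmoudi \cite{LM}.

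For ill-prepared data, the acoustic waves create a viscous boundary layer of width $\sqrt\ep$, and two normal derivatives of $u$ are not expected to stay bounded. Masmoudi, Rousset and Sun \cite{MRS} obtained uniform estimates in this situation by working in conormal spaces. Their approach has been extended to free surfaces \cite{MRS2} and to heat-conducting fluids \cite{Sun}. Ou and Yang \cite{OY} and Ou and Wang \cite{OW} work in ordinary Sobolev spaces under the boundary condition $\curl u\times n=0$. Under \eqref{BC}, however, $\curl u\times n$ has a nonzero trace that oscillates at frequency $1/\ep$, and this is the main difficulty. The purpose of this paper is to give a simpler proof of the main theorem of \cite{MRS}.

\subsection{Conormal spaces and notation}

Let $m\ge6$ and let $\Omega$ be of class $C^{m+2}$. Fix $d\in C^{m+2}(\overline\Omega)$, positive in $\Omega$ and equal to the distance to $\p\Omega$ in a neighbourhood of $\p\Omega$, which we call the collar. We extend the normal by $n=-\na d$, write $\p_n=n\cdot\na$, and set
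\[
Z_0=\ep\p_t,\qquad (Z_1,Z_2,Z_3)=n\times\na,\qquad (Z_4,Z_5,Z_6)=d\,\na .
\]
For a word $I=(i_1,\dots,i_k)$ in the letters $0,\dots,6$, put $Z^I=Z_{i_1}\cdots Z_{i_k}$ and $|I|=k$. The nonzero letters are called spatial. We write $J\prec I$ if $J$ is obtained from $I$ by deleting one or more spatial letters, and $J\preceq I$ if $J\prec I$ or $J=I$. The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. At a given time we set
\[
\|f\|_k=\sum_{|I|\le k}\|Z^If\|,\qquad \W f_k=\|f\|_k+\|\na f\|_k,\qquad \|f\|_{k,\infty}=\sum_{|I|\le k}\|Z^If\|_{L^\infty(\Omega)} .
\]

The letter $c$ denotes coefficients that depend only on $x$ and are built from $d$. Sums over components are understood. Since $n\times(n\times\na f)=n\p_nf-|n|^2\na f$, and $|n|=1$ in the collar,
\begin{equation}\label{dec}
\na=n\,\p_n+\sum_{j\ge1}c\,Z_j,\qquad \p_i\p_k=n_in_k\Delta+\sum_{j\ge1}c\,Z_j\na,\qquad c\in C^{m+1}.
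\end{equation}
The second identity follows by using the first one three times. For a vector field $v$ tangent to $\p\Omega$, the first identity gives
\begin{equation}\label{tan}
v\cdot\na=b(v)\cdot Z=\sum_{j\ge1}b_j(v)Z_j,\qquad b_j(v)=c\,v+c\,\frac{v\cdot n}{d}.
\end{equation}
Thus the $Z_j$ generate all tangent fields, and our norms of order at most $m$ are equivalent, uniformly in $\ep$, to those defined by charts in \cite{MRS}. Finally, by induction,
\begin{equation}\label{com}
[Z^I,\na]=\sum_{J\prec I}c\,Z^J\na=\sum_{J\prec I}c\,\na Z^J,\qquad c\in C^{m+1-|I|}.
\end{equation}

\subsection{Main result and strategy of the proof}

Fix $\bar\rho>0$ with $\bar P=P(\bar\rho)>0$. As in \cite{MRS}, let
\[
\sigma=\frac{P(\rho)-\bar P}{\ep},\qquad g_2(s)=P^{-1}(\bar P+s),\qquad g_1=(\ln g_2)' .
\]
We write $U=(\sigma,u)$, $D=\p_t+u\cdot\na$, $\rho=g_2(\ep\sigma)$, and $g_1$ for $g_1(\ep\sigma)$. The system becomes
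\begin{equation}\label{NS}
g_1D\sigma+\frac{\dv u}{\ep}=0,\qquad \rho Du-\dv\cL u+\frac{\na\sigma}{\ep}=0,\qquad U|_{t=0}=U_0^\ep=(\sigma_0^\ep,u_0^\ep).
\end{equation}
Time derivatives at $t=0$ are computed recursively from \eqref{NS}. The size of the data is
\[
Y_m(U_0^\ep)=\ep\|U^\ep_0\|_{H^2}+\|U(0)\|_m+\|\na U(0)\|_{m-1}+\|\na U(0)\|_{m_*,\infty},\qquad m_*=\Big\lfloor\frac{m-1}2\Big\rfloor .
\]

\begin{definition}
The data are \emph{compatible} if $Z_0^ju(0)$ satisfies \eqref{BC} for $0\le j\le m-1$.
\end{definition}

The second condition in \eqref{BC} may be understood in the weak sense recalled in Section~\ref{sec-ell}.

\begin{thm}[Uniform estimates]\label{main}
Let $m\ge6$, let $\Omega$ be a bounded $C^{m+2}$ domain, and let $0<\bar c<1/4$. Let $(U_0^\ep)_{0<\ep\le1}$ be compatible data with
\[
\sup_\ep Y_m(U_0^\ep)<\infty,\qquad -\bar c\bar P\le\ep\sigma_0^\ep\le\bar P/\bar c .
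\]
Then there are $\ep_0,T_0,C>0$ such that, for $0<\ep\le\ep_0$, the problem \eqref{NS}, \eqref{BC} has a unique solution on $[0,T_0]$ which satisfies, at all times, $-2\bar c\bar P\le\ep\sigma\le2\bar P/\bar c$ and
\begin{gather}
\|U\|_m+\|\na U\|_{m-1}+\ep\|\na^2u\|_{m-1}+\ep\|\na^2\sigma\|\le C,\label{E}\\
\|\na u\|_{0,\infty}+\|\na\sigma\|_{m_*,\infty}+\|U\|_{m-2,\infty}+\|(\dv u,\ep^{1/2}\na u)\|_{m-3,\infty}\le C.\label{A}
\end{gather}
\end{thm}

\begin{rmk}
Under the same hypotheses, \cite[Theorem 1.1]{MRS} bounds a quantity $\mathcal N_{m,T_0}$. It consists of the $L^2(0,T_0)$ norm of $\|\na U\|_{m-1}$ and the $L^\infty(0,T_0)$ norms of
\begin{gather*}
\sum_{j\le m}\|Z_0^jU\|+\|\na U\|_{m-2}+\ep\big(\|U\|_m+\|\na U\|_{m-1}+\|\na^2u\|_{m-2}+\|\na^2\sigma\|\big),\\
\|\na u\|_{0,\infty}+\|(\na\sigma,\dv u,\ep^{1/2}\na u)\|_{m_*,\infty}+\|(U,\ep\na u)\|_{m_*+1,\infty}+\ep\|U\|_{m_*+2,\infty}.
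\end{gather*}
Since $m_*\le m-4$, Theorem \ref{main} contains that result. It is slightly stronger, because the first two terms of \eqref{E} are bounded pointwise in time without a factor $\ep$.
\end{rmk}

Spatial conormal fields do not commute with the singular terms of \eqref{NS}. In \cite{MRS} this is overcome by two families of $\ep$-weighted conormal energy estimates, estimates for the Leray projection of $u$ and its pressure, and a splitting of the vorticity by means of a Green function. All the norms in $\mathcal N_{m,T}$ are propagated together. We do without these steps, and propagate only
\[
X(t)=\|U(t)\|_m+\|\na U(t)\|_{m-1}.
\]

\textbf{Step 1: time derivatives.} These are controlled by the usual energy estimate. It is the only energy estimate that we perform on the singular system.

\textbf{Step 2: vorticity.} The vorticity $\omega=\curl u$ solves a constant-coefficient heat equation whose source is the curl of a field controlled by $X$. Its normal part solves a Neumann problem. Its tangential part has a trace controlled by $X$ in $L^2(\p\Omega)$. An energy estimate with a weight vanishing on $\p\Omega$ uses no other information on this trace, so the fast oscillations of the trace are harmless. This step does not use Step 1.

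\textbf{Step 3: first derivatives.} Let $\nu=2\mu+\lambda>0$. The effective viscous flux $F=\sigma-\ep\nu\dv u$ solves an elliptic Neumann problem, and $\na\sigma$ relaxes to $\na F$. Together with the div--curl inequality, this bounds $\na U$ by $Z_0U$ and $\omega$, and an induction closes the estimate of $X$.

\textbf{Step 4: $L^\infty$ bounds.} Once $X$ is bounded, these follow from linear estimates.

Several ingredients are borrowed. Step 1 and the exchange of space derivatives for time derivatives follow \cite{Sch,Al,MRS}. The idea of treating $\omega\times n$ as a solution of a heat equation with Dirichlet data, with a gain of $T^{1/4}$, is from \cite{MRS}. So is the use of a damped transport equation for the $L^\infty$ bound on $\na\sigma$; the damping itself is classical \cite{MN}. For the effective viscous flux see Hoff \cite{Hoff}. Weights vanishing on the boundary are a known tool for Dirichlet problems with $L^2$ data, see for instance \cite{Ch}. The anisotropic embeddings are of the kind used in \cite{MR}. What is new is the direct top-order vorticity estimate, its combination with the flux, and the resulting closure on $X$ alone.

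\textbf{Organization of the paper.} Section 2 states the a priori estimates, and Sections 3 and 4 prove them. Section 5 deduces Theorem \ref{main}. The appendix contains the product and elliptic inequalities, and the construction of solutions for fixed $\ep$.

\section{Uniform estimates}

Fix $\delta\in(0,\bar c\bar P]$ such that $g_1,g_2$ are smooth and positive on $[-\delta,\delta]$. We call a solution of \eqref{NS}, \eqref{BC} on $[0,T]$ \emph{regular} if
\[
Z_0^mU\in C_tL^2,\quad Z_0^mu\in L^2_tH^1,\qquad Z^IU\in C_tH^1,\quad Z^Iu\in L_t^\infty H^2\quad(|I|\le m-1).
\]
Then $X$ is continuous, and we set $X_T=\sup_{[0,T]}X$. Implicit constants, and the increasing polynomials denoted by $\Lambda$, do not depend on $\ep\in(0,1]$, on $T\in(0,1]$, or on the solution.

\begin{prop}\label{prop1}
There are $C_0\ge1$ and $\Lambda_0$ such that every regular solution on $[0,T]$ with $|\ep\sigma|\le\delta$ satisfies
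\[
X_T\le C_0X(0)+(T^{1/4}+\ep)\Lambda_0(X_T).
\]
\end{prop}

\begin{prop}\label{prop2}
For every $K$ there are $\ep_1,C>0$ such that \eqref{E} and \eqref{A} hold on $[0,T]$ for every regular solution with $|\ep\sigma|\le\delta$, $X_T+Y_m(U_0^\ep)\le K$ and $\ep\le\ep_1$.
\end{prop}

The computations below are valid for regular solutions without further smoothness. Indeed $u$ is Lipschitz by \eqref{emb} and tangent to $\p\Omega$. Hence $L^2$ solutions of transport equations along $u$ are given by the method of characteristics and satisfy the energy identity. The field $Z_0^mu$ is a variational solution of its parabolic equation. Finally, $Z^I\omega\in H^1((0,T)\times\Omega)$ for $|I|\le m-1$.

\section{Uniform estimates: the energy norm}

In this section we prove Proposition \ref{prop1}. We write $\Lambda$ for $\Lambda(X_T)$.

\subsection{Preliminaries: the nonlinear terms}

For a smooth function $g$ on $[-\delta,\delta]$, put $\tilde g=(g(\ep\sigma)-g(0))/\ep$. Since $\dv\cL u=\nu\na\dv u-\mu\curl\omega$, the system \eqref{NS} can be written as
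\begin{align}
g_1(0)Z_0\sigma+\dv u&=\ep h,& h&=-\tilde g_1Z_0\sigma-g_1u\cdot\na\sigma,\label{mass}\\
\bar\rho\,\p_tu+\mu\curl\omega+\ep^{-1}\na F&=f,& f&=-\tilde g_2Z_0u-\rho u\cdot\na u.\label{mom}
\end{align}
Let $b=b(\ep u)$, so that $\ep D=Z_0+b\cdot Z$ by \eqref{tan}.

\begin{lem}\label{nonlin}
On $[0,T]$,
\begin{gather}
\|\tilde g\|_m+\W{\tilde g}_{m-1}+\|(h,f)\|_{m-1}\le\Lambda,\label{n1}\\
\ep\W{\na u}_{m-1}+\W b_{m-1}\le\Lambda,\label{n2}\\
\|\ep DU\|_{m-1}+\W{(\ep DU,\dv u)}_{m-2}\le\Lambda.\label{n3}
\end{gather}
\end{lem}

\begin{proof}
The bound \eqref{n1} follows from Lemma \ref{prod}(b),(d). It implies that $\ep\dv\cL u=\bar\rho Z_0u+\na\sigma-\ep f$ is bounded by $\Lambda$ in $\|\cdot\|_{m-1}$. So \eqref{lame} and Lemma \ref{prod}(c) give \eqref{n2}. For \eqref{n3}, apply Lemma \ref{prod}(b) to $\ep DU=Z_0U+b\cdot ZU$ and to $\dv u=-g_1\ep D\sigma$.
\end{proof}

In particular $\ep DU$ and $\dv u$ are bounded by $\Lambda$ in $L^\infty$.

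\subsection{Step 1: time derivatives}

\begin{lem}\label{time}
For $j\le m$ and $t\le T$ we have $\|Z_0^jU(t)\|\lesssim X(0)+T^{1/2}\Lambda$.
\end{lem}

\begin{proof}
Let $g=\operatorname{diag}(g_1,\rho,\rho,\rho)$ and $U^j=(\sigma^j,u^j)=Z_0^jU$. Then $u^j$ satisfies \eqref{BC} weakly, and
\[
gDU^j+\frac1\ep\binom{\dv u^j}{\na\sigma^j}-\binom0{\dv\cL u^j}=-[Z_0^j,\tilde g]\,\ep DU-g\,[Z_0^j,u\cdot\na]U=:\mathcal C_j .
\]
The right side is a sum of terms $Z_0^i\tilde g\,Z_0^{j-i}(\ep DU)$ and $gZ_0^iu\cdot Z_0^{j-i}\na U$ with $1\le i\le j$. For $i\le m-1$ their $L^2$ norms are at most $\Lambda$, by Lemma \ref{prod}(b). For $i=j=m$ they are bounded by $\|\tilde g\|_m\|\ep DU\|_{L^\infty}$ and, using \eqref{emb}, by $C\|u^m\|_{H^1}\|\na U\|_2$. Hence $\|\mathcal C_j\|\le\Lambda(1+\|\na u^j\|)$.

Take the scalar product with $U^j$. The singular terms cancel because $u^j\cdot n=0$. With the form $\mathfrak a$ of \eqref{korn}, we get
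\[
\frac{d}{dt}(gU^j,U^j)+2\mathfrak a(u^j,u^j)=\big((Dg+g\dv u)U^j+2\mathcal C_j,U^j\big)\le\Lambda(1+\|\na u^j\|),
\]
since $|Dg|\lesssim|\ep D\sigma|\le\Lambda$. By \eqref{korn} and Young's inequality, $\frac d{dt}(gU^j,U^j)\le\Lambda$.
\end{proof}

\subsection{Step 2: the vorticity}

We split $\omega=w+\eta n$, where $\eta=\omega\cdot n$ and $w=\Pi\omega$. We have $\omega\times n=2\mathbb Su\,n-2n_k\na u_k$. On $\p\Omega$, tangential differentiation of $u\cdot n=0$ gives $\Pi(n_k\na u_k)=-u\cdot\na n$. So \eqref{BC} implies
\begin{equation}\label{beta}
\omega\times n=\beta,\quad w=n\times\beta\quad\text{on }\p\Omega,\qquad\text{where }\beta=2(u\cdot\na n-au).
\end{equation}
The field $\beta$ is defined in all of $\Omega$, and $\W\beta_{m-1}\le\Lambda$.

\begin{lem}\label{normal}
For $t\le T$ we have $\|\eta(t)\|_{m-1}\lesssim X(0)+T^{1/2}\Lambda$.
\end{lem}

\begin{proof}
For $\psi\in H^1$, the field $\na\psi\times n=\curl(\psi n)$ is divergence free and tangent to $\p\Omega$. Testing \eqref{mom} with it eliminates $F$:
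\[
\bar\rho(\p_t\eta,\psi)+\mu(n\times\curl\omega,\na\psi)=(n\times f,\na\psi).
\]
Since $\dv\omega=0$ and $\na n$ is symmetric,
\[
n\times\curl\omega=\na\eta-\curl(\omega\times n)-2\,\omega\cdot\na n+(\dv n)\,\omega .
\]
Moreover $\curl(\omega\times n-\beta)$ is orthogonal to gradients, because $\omega\times n-\beta\in H^1_0$. Therefore
\[
\bar\rho(\p_t\eta,\psi)+(\mu\na\eta-G,\na\psi)=0,\qquad G=n\times f+\mu\big(\curl\beta+2\,\omega\cdot\na n-(\dv n)\,\omega\big),
\]
and $\|G\|_{m-1}\le\Lambda$. For $|I|\le m-1$, apply Lemma \ref{weak} with $\psi=Z^I\eta$. Using \eqref{com} and Young's inequality, we find
\[
\bar\rho\frac d{dt}\|Z^I\eta\|^2+\mu\|\na Z^I\eta\|^2\lesssim\Lambda+\sum_{J\prec I}\|\na Z^J\eta\|^2 .
\]
Integrate in time and argue by induction on $|I|$.
\end{proof}

The next lemma is the central point of the proof.

\begin{lem}\label{tangential}
For $t\le T$ we have $\|w(t)\|_{m-1}\lesssim X(0)+T^{1/4}\Lambda$.
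\end{lem}

\begin{proof}
Let $\kappa=\mu/\bar\rho$. The curl of \eqref{mom} is
\begin{equation}\label{heat}
\p_t\omega-\kappa\Delta\omega=\bar\rho^{-1}\curl f .
\end{equation}
Hence $(\p_t-\kappa\Delta)w=\bar\rho^{-1}\Pi\curl f-2\kappa\,\p_i\big((\p_i\Pi)\omega\big)+\kappa(\Delta\Pi)\omega$.

\emph{Commutators.} Let $|I|\le m-1$, let $v$ be a component of $Z^Iw$, and put $R_I=\sum_{J\prec I}|\na Z^Jw|$. We claim that
\begin{equation}\label{eqv}
\p_tv-\kappa\Delta v=\dv(G+H)+G_0+H_0,\qquad \|G\|+\|G_0\|\le\Lambda,
\end{equation}
where either $H$ and $H_0$ vanish, or
\begin{equation}\label{alt}
|H|+|H_0|\lesssim R_I\quad\text{and}\quad|v|\lesssim d\,R_I .
\end{equation}
By \eqref{com} and \eqref{n1}, $Z^I(\p_t-\kappa\Delta)w$ has the form $\dv G+G_0$. It remains to examine $[Z^I,\Delta]w$.

Suppose first that $I$ contains only the letters $0,1,2,3$. Write $Z_j=Z_j^k\p_k$, so that
\[
[\Delta,Z_j]=2(\p_iZ_j^k)\p_i\p_k+(\Delta Z_j^k)\p_k .
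\]
For $j=1,2,3$ we have $Z_j^kn_k=0$. Thus $n_in_k\p_iZ_j^k=-Z_j^k\p_nn_k$, which vanishes in the collar. By \eqref{dec}, $[\Delta,Z_j]$ is then a combination of the operators $Z_i\na$ and $\na$ with $C^{m-1}$ coefficients. It follows that $[Z^I,\Delta]w=\sum_{|J|\le|I|}c\,\na Z^Jw$ with $c\in C^1$. This has the form $\dv G+G_0$.

Suppose next that $I$ contains one of the letters $4,5,6$. Applying \eqref{com} to both factors of $\Delta=\dv\na$ gives $\kappa[Z^I,\Delta]w=\dv H+H_0$ with $|H|+|H_0|\lesssim R_I$. One factor of $Z^I$ is $d\,\p_k$, and each $Z_jd$ is of the form $c\,d$. Hence $|v|\lesssim d\,R_I$, and the claim is proved.

\emph{The weight.} Fix $t\in(0,T]$. For $0\le s<t$ set
\[
\ell=\sqrt{\kappa(t-s)},\qquad\zeta=\frac{d(x)}\ell,\qquad\varphi(s,x)=\Phi(\zeta),\qquad\Phi(\zeta)=\frac1{\sqrt\pi}\int_0^\zeta e^{-r^2/4}\,dr .
\]
Then $0\le\varphi\le1$, $\varphi=0$ on $\p\Omega$, and $\varphi\to1$ in $\Omega$ as $s\to t$. Since $\Phi''=-\zeta\Phi'/2$,
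\[
\p_s\varphi+\kappa\Delta\varphi=\kappa\,\Phi'(\zeta)\Big(\frac{\zeta(1-|n|^2)}{2\ell^2}+\frac{\Delta d}{\ell}\Big).
\]
Now $|1-|n|^2|\lesssim d=\zeta\ell$, and $\zeta\Phi'\le\Phi$ by concavity. Therefore
\begin{equation}\label{weight}
|\p_s\varphi+\kappa\Delta\varphi|+|\na\varphi|\lesssim(t-s)^{-1/2},\qquad d\,|\na\varphi|\lesssim\varphi .
\end{equation}

\emph{The estimate.} Test \eqref{eqv} with $2\varphi v\in H^1_0$:
\begin{multline*}
\frac d{ds}\int_\Omega\varphi v^2+2\kappa\int_\Omega\varphi|\na v|^2=\int_\Omega(\p_s\varphi+\kappa\Delta\varphi)v^2-\kappa\int_{\p\Omega}\p_n\varphi\,v^2\\
-2(G+H,\varphi\na v+v\na\varphi)+2(G_0+H_0,\varphi v).
\end{multline*}
We have $\|v\|\le\Lambda$. By \eqref{beta} and the trace theorem, $\|v\|_{L^2(\p\Omega)}\lesssim\W\beta_{m-1}\le\Lambda$. In the case \eqref{alt} we also have $|H||v||\na\varphi|+|H_0|\varphi|v|\lesssim\varphi R_I^2$. So by \eqref{weight} and Young's inequality,
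\[
\frac d{ds}\int_\Omega\varphi v^2+\kappa\int_\Omega\varphi|\na v|^2\lesssim\frac{\Lambda}{\sqrt{t-s}}+\int_\Omega\varphi R_I^2 .
\]
Integration over $(0,t)$ gives
\[
\|Z^Iw(t)\|^2+\int_0^t\!\!\int_\Omega\varphi|\na Z^Iw|^2\lesssim X(0)^2+T^{1/2}\Lambda+\sum_{J\prec I}\int_0^t\!\!\int_\Omega\varphi|\na Z^Jw|^2 .
\]
The lemma follows by induction on $|I|$.
\end{proof}

\subsection{Step 3: the first derivatives}

For $l\ge0$, let $N_l(y)$ be the sum of $\sup_{[0,T]}\|Z^Iy\|$ over the words with $|I|\le m-1$ and at most $l$ spatial letters. Put $N_{-1}=0$.

\begin{lem}\label{grad}
For $0\le l\le m-1$ we have $N_l(\na U)\lesssim X(0)+N_l(U,Z_0U,\omega)+\ep\Lambda$.
\end{lem}

\begin{proof}
The bound for $\na u$ follows from \eqref{divcurl}, \eqref{mass} and \eqref{n1}.

Next we estimate $\na F$. By \eqref{beta}, $\omega-n\times\beta$ is normal to $\p\Omega$, so its curl is orthogonal to gradients. Thus \eqref{mom} gives
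\[
(\na F+G,\na\psi)=0\quad\text{for all }\psi\in H^1,\qquad G=\bar\rho Z_0u-\ep f+\ep\mu\curl(n\times\beta).
\]
Apply Lemma \ref{weak} with $\psi$ equal to $Z^IF$ minus its mean. By \eqref{com} and Poincar\'e's inequality,
\[
\|Z^I\na F\|\lesssim\|Z^IG\|+\sum_{J\prec I}\|Z^J(\na F,G)\|.
\]
By induction on $|I|$,
\begin{equation}\label{flux}
N_l(\na F)\lesssim N_l(Z_0u)+\ep\Lambda .
\end{equation}

Finally, let $\xi=g_1\na\sigma=\ep^{-1}\na\ln\rho$ and $\gamma=1/g_1(0)$. The gradient of $D\ln\rho+\dv u=0$ reads $\na\dv u=-\ep(D\xi+\xi_k\na u_k)$. Inserting this in $\na F=\na\sigma-\ep\nu\na\dv u$, we get
\begin{equation}\label{relax}
(\ep^2\nu D+\gamma)\xi=\na F+\ep A\xi,\qquad A\xi=-\widetilde{(1/g_1)}\,\xi-\ep\nu\,\xi_k\na u_k .
\end{equation}
Lemma \ref{nonlin} gives $\W A_{m-1}\le\Lambda$. For $|I|\le m-1$,
\begin{equation}\label{relaxI}
(\ep^2\nu D+\gamma)Z^I\xi=Z^I\na F+\ep S_I,\qquad S_I=Z^I(A\xi)-\nu[Z^I,b\cdot Z]\xi,
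\end{equation}
and $\|S_I\|\le\Lambda$ by Lemma \ref{prod}(b). Any solution $y\in C_tL^2$ of $(\ep^2\nu D+\gamma)y=S$ satisfies
\[
\frac{\ep^2\nu}2\frac d{dt}\|y\|^2+\gamma\|y\|^2=\Big(S+\frac{\ep^2\nu}2(\dv u)y,\,y\Big),
\]
and consequently
\begin{equation}\label{damp}
\sup_{[0,T]}\|y\|\lesssim\|y(0)\|+\sup_{[0,T]}\big(\|S\|+\ep^2\Lambda\|y\|\big).
\end{equation}
Hence $N_l(\xi)\lesssim\|\xi(0)\|_{m-1}+N_l(\na F)+\ep\Lambda$. Since $\|\xi-g_1(0)\na\sigma\|_{m-1}\le\ep\Lambda$, the bound for $\na\sigma$ follows from \eqref{flux}.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}

Let $B=X(0)+(T^{1/4}+\ep)\Lambda$. Lemmas \ref{time}, \ref{normal} and \ref{tangential} give
\[
\sum_{j\le m}\sup_{[0,T]}\|Z_0^jU\|+N_{m-1}(\omega)\lesssim B .
\]
Since $Z_0$ commutes with the other fields, a word of length at most $m$ with $l\ge1$ spatial letters may be assumed to end with a spatial letter. For such a word, $\|Z^IU\|\lesssim N_{l-1}(\na U)$. Lemma~\ref{grad} therefore yields
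\[
N_l(\na U)\lesssim B+N_{l-1}(\na U),\qquad0\le l\le m-1 .
\]
Thus $N_{m-1}(\na U)\lesssim B$, and then $X_T\lesssim B$. \qed

\section{Uniform estimates: the $L^\infty_{t,x}$ norms}

We prove Proposition \ref{prop2}. In this section, ``bounded'' means bounded on $[0,T]$ by a constant $C_K$ independent of $\ep$ and $T$.

\subsection*{Embeddings}
The term $\ep\|\na^2u\|_{m-1}$ is bounded by \eqref{n2}. By Lemma \ref{prod}(a),
\[
\|U\|_{m-2,\infty}\lesssim\W U_{m-1},\qquad\|\dv u\|_{m-3,\infty}\lesssim\W{\dv u}_{m-2},\qquad\ep\|\na u\|^2_{m-3,\infty}\lesssim\ep\W{\na u}_{m-2}\|\na u\|_{m-1}.
\]
These quantities are bounded by Lemma \ref{nonlin}, and so is $\|(A,b,\ep\na u)\|_{m-2,\infty}$. Three terms of \eqref{E}, \eqref{A} remain.

\subsection*{Estimate of $\na\sigma$}
The divergence of the momentum equation is $\Delta F=-\dv(\rho\,\ep Du)$. So $\|\Delta F\|_{m-2}$ is bounded, by \eqref{n3}. By \eqref{dec} and \eqref{flux},
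\begin{equation}\label{F2}
\|\na F\|_{m-3,\infty}\lesssim\W{\na F}_{m-2}\lesssim\|\Delta F\|_{m-2}+\|\na F\|_{m-1}\le C_K .
\end{equation}
Let $\Xi=(Z^I\xi)_{|I|\le m_*}$. For these words, $|S_I|\le C_K|\Xi|$ pointwise. Along almost every trajectory of $u$, \eqref{relaxI} is thus a system of ordinary differential equations with
\[
\ep^2\nu\frac d{dt}|\Xi|+\gamma|\Xi|\le C_K+\ep C_K|\Xi| .
\]
The initial value of $\Xi$ is bounded in terms of $Y_m$. If $\ep C_K\le\gamma/2$, then $\Xi$ stays bounded, and so does $\|\na\sigma\|_{m_*,\infty}$.

\subsection*{Estimate of $\ep\na^2\sigma$}
In \eqref{relax}, $A$ and $\na F$ belong to $L^\infty_t(H^1\cap L^\infty)$, and $\xi(0)\in H^1\cap L^\infty$. The flow of $u$ is bi-Lipschitz, so solving along trajectories shows that $\xi\in L^\infty_tH^1$. We may then differentiate:
\[
(\ep^2\nu D+\gamma)\p_i\xi=\p_i\na F+\ep\big((\p_iA)\xi+A\,\p_i\xi-\ep\nu\,\p_iu\cdot\na\xi\big).
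\]
By \eqref{damp} and \eqref{F2},
\[
\sup_{[0,T]}\|\na\xi\|\lesssim\|\na\xi(0)\|+C_K+\ep C_K\sup_{[0,T]}\|\na\xi\| .
\]
The last term is absorbed for small $\ep$. Since $\ep\|\na\xi(0)\|\le C_K$, it follows that $\ep\|\na^2\sigma\|$ is bounded.

\subsection*{Estimate of $\na u$}
By \eqref{dec}, up to the bounded terms $c\,u$ and $c\,Z_ju$,
\begin{equation}\label{pointwise}
\p_n(u\cdot n)\equiv\dv u,\qquad\p_iu\equiv n_i\big(\omega\times n+n\dv u\big).
\end{equation}
The first relation gives $|u\cdot n|\le C_Kd$. So $u\cdot\na u$ is bounded in $L^\infty$ by \eqref{tan}, and hence so is $f$. On $\p\Omega$ we have $\omega=n\times\beta+\eta n$, which is bounded because $\eta=Z_1u_1+Z_2u_2+Z_3u_3$.

We now use the maximum estimate for weak solutions of the heat equation \cite[Chapter III, \S7]{LSU}: if $T\le1$ and $v\in H^1((0,T)\times\Omega)$ solves $\p_tv-\kappa\Delta v=\dv G$, then
\[
\|v\|_{L^\infty_{t,x}}\lesssim\|v(0)\|_{L^\infty}+\|v\|_{L^\infty((0,T)\times\p\Omega)}+\|G\|_{L^\infty_{t,x}} .
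\]
Applied to \eqref{heat}, it shows that $\omega$ is bounded in $L^\infty$. By \eqref{pointwise}, so is $\na u$. This proves Proposition~\ref{prop2}. \qed

\section{Proof of Theorem \ref{main}}

We need a local existence result for fixed $\ep$. It involves no uniformity in $\ep$, and is proved by the usual iteration in Section \ref{sec-loc}.

\begin{prop}\label{local}
Let $\ep\in(0,1]$ and $K>0$. There is $\tau=\tau(\ep,K)>0$ such that all compatible data with $|\ep\sigma_0|\le\delta$ and $X(0)\le K$ give rise to a regular solution on $[0,\tau]$. Two solutions with the same data coincide if each of them is either regular, or Lipschitz in $(t,x)$ with $u\in L^2_tH^2$.
\end{prop}

Choose $M>\sup_\ep Y_m(U_0^\ep)$. Then choose $T_0,\ep_0\in(0,1]$ so that:
\begin{itemize}
\item $(T_0^{1/4}+\ep_0)\Lambda_0(3C_0M)\le C_0M$;
\item $X\le3C_0M$ implies $\ep_0\|\sigma\|_{L^\infty}\le\delta$, which is possible by \eqref{emb};
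\item $\ep_0\le\ep_1$, where $\ep_1$ is given by Proposition \ref{prop2} with $K=3C_0M$.
\end{itemize}
Let $\ep\le\ep_0$, and let $[0,T^*)$ be the maximal interval of existence of the regular solution. For $T\le T_0$ with $T<T^*$, Proposition \ref{prop1} shows that $X_T\le3C_0M$ implies $X_T\le2C_0M$. Since $X$ is continuous and $X(0)\le M$, we get $X_T\le2C_0M$ for all such $T$.

For $j\le m-1$, $Z_0^ju$ is weakly continuous with values in $H^2$, so $U(t)$ is compatible at every time. If $T^*\le T_0$, we could restart at a time close to $T^*$ and continue the solution for a time $\tau(\ep,2C_0M)$, contradicting maximality. Hence $T^*>T_0$.

Proposition \ref{prop2} now gives \eqref{E} and \eqref{A}. The bounds on $\ep\sigma$ follow from $|\ep\sigma|\le\delta\le\bar c\bar P$. Any solution satisfying \eqref{E} and \eqref{A}, or merely $\mathcal N_{m,T_0}<\infty$, is Lipschitz with $u\in L^2_tH^2$. So uniqueness follows from Proposition \ref{local}. \qed

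\section{Appendix}

Near the boundary we use the coordinates $(y,z)$, $z>0$, obtained by flattening a graph. In these coordinates the tangent fields are generated by $\mathcal Z=(\p_{y_1},\p_{y_2},z\p_z)$.

\subsection{Product estimates}

\begin{lem}\label{prod}
\textup{(a)} With only spatial words needed on the right,
\begin{equation}\label{emb}
\|fg\|\lesssim\|f\|_{H^1}\|g\|_2,\qquad\|f\|_{L^\infty}^2\lesssim\W f_1\|f\|_2 .
\end{equation}
In particular $\|f\|_{j,\infty}\lesssim\W f_{j+1}$ for $j\le m-2$.

\textup{(b)} Let $3\le k\le m-1$. If $|I|,|J|\le k$ and $|I|+|J|\le k+1$, then $\|Z^If\,Z^Jg\|\lesssim\W f_k\|g\|_k$. Hence
\[
\|fg\|_k+\sum_{|I|\le k}\|[Z^I,fZ_j]g\|\lesssim\W f_k\|g\|_k,\qquad\W{fg}_k\lesssim\W f_k\W g_k .
\]

\textup{(c)} If $v\cdot n=0$ on $\p\Omega$, then $\W{b(v)}_{m-1}\lesssim\W{(v,\na v)}_{m-1}$.

\textup{(d)} If $g$ is smooth on a compact interval containing $0$ and the values of $\ep\sigma$, then $\|\tilde g\|_m+\W{\tilde g}_{m-1}\le\Lambda(\|\sigma\|_m+\W\sigma_{m-1})$.
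\end{lem}

\begin{proof}
(a) In the interior, use $H^2\subset L^\infty$. In a chart, $\|fg\|\lesssim\|f\|_{L^\infty_zL^2_y}\|g\|_{L^2_zL^\infty_y}$ gives the first inequality. For the second, localize $f$ and take its Fourier transform in $y$. Then
\[
|\hat f(\vartheta,z)|^2\le2\|\hat f(\vartheta,\cdot)\|_{L^2_z}\|\p_z\hat f(\vartheta,\cdot)\|_{L^2_z}.
\]
Take square roots, integrate in $\vartheta\in\mathbb R^2$, and use the Cauchy--Schwarz inequality with the integrable weight $(1+|\vartheta|)^{-3}$.

(b) If $|I|\le k-1$, then $Z^If\in L^\infty$. If $|I|=k$, then $|J|+2\le k$ and the first inequality in \eqref{emb} applies. The consequences follow from Leibniz' rule, since $[Z_i,Z_j]=\sum c\,Z_l$ with $c\in C^{m-1}$ by \eqref{tan}.

(c) For $q=v\cdot n$ we have, in a chart,
\[
\frac qz=\int_0^1(\p_zq)(y,sz)\,ds,\qquad\p_z\frac qz=\int_0^1s\,(\p_z^2q)(y,sz)\,ds .
\]
The dilation $z\mapsto sz$ commutes with $\mathcal Z$ and has norm $s^{-1/2}$ on $L^2$. Since $z/d\in C^{m+1}$, the claim follows.

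(d) We have $|\tilde g|\lesssim|\sigma|$. For $1\le|I|\le m$, $Z^I\tilde g$ is a sum of products $Z^{I_1}\sigma\cdots Z^{I_p}\sigma$ with bounded coefficients. All factors but one have order at most $m/2\le m-2$, so they lie in $L^\infty$. For $|I|\le m-1$, $Z^I\na\tilde g=Z^I(g'(\ep\sigma)\na\sigma)$ is a sum of such products multiplied by $Z^J\na\sigma$. There each factor $Z^{I_i}\sigma$ lies in $L^\infty$, except in the term $Z^I\sigma\,\na\sigma$, which is covered by (b).
\end{proof}

\subsection{Elliptic estimates}\label{sec-ell}

Let $\cV=\{v\in H^1(\Omega)^3:v\cdot n=0\text{ on }\p\Omega\}$. By Korn's inequality and the trace inequality, there is $\alpha>0$ such that
\begin{equation}\label{korn}
\mathfrak a(v,\psi):=\int_\Omega\cL v:\na\psi+2\mu a\int_{\p\Omega}v\cdot\psi\qquad\text{satisfies}\qquad\mathfrak a(v,v)\ge\alpha\|v\|_{H^1}^2-C\|v\|^2 .
\end{equation}
The weak form of \eqref{BC} is that $v\in\cV$ and that $-\dv\cL v$ acts on $\cV$ as $\mathfrak a(v,\cdot)$. We use the classical inequalities
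\begin{align}
\|v\|_{H^1}&\lesssim\|(v,\dv v,\curl v)\|+\|v\cdot n\|_{H^{1/2}(\p\Omega)},\label{e1}\\
\|v\|_{H^2}&\lesssim\|(v,\dv\cL v)\|+\|v\cdot n\|_{H^{3/2}(\p\Omega)}+\|\Pi(\mathbb Sv\,n+av)\|_{H^{1/2}(\p\Omega)},\label{e2}
\end{align}
see \cite{BB} and \cite{ADN}. We also use the accompanying regularity statement: if $v$ satisfies \eqref{BC} weakly and $\dv\cL v\in L^2$, then $v\in H^2$.

\begin{lem}
Let $|I|\le m-1$, and let $j$ be the number of letters $0$ in $I$. If $Z_0^jv\in\cV$ and $Z^Jv\in H^1$ for $J\preceq I$, then
\begin{equation}\label{divcurl}
\|Z^I\na v\|\lesssim\sum_{J\preceq I}\|Z^J(v,\dv v,\curl v)\| .
\end{equation}
If $Z_0^jv$ satisfies \eqref{BC} weakly, then
\begin{equation}\label{lame}
\|Z^Iv\|_{H^2}\lesssim\|Z_0^jv\|+\sum_{J\preceq I}\|Z^J\dv\cL v\|,
\end{equation}
and the left side is finite whenever the right side is.
\end{lem}

\begin{proof}
Apply \eqref{e1} or \eqref{e2} to $Z^Iv$. Since the fields are tangent, the boundary conditions may be differentiated. By \eqref{com} and the trace theorem, the interior and boundary commutators are bounded by $\sum_{J\prec I}\|Z^Jv\|_{H^1}$ in the first case and by $\sum_{J\prec I}\|Z^Jv\|_{H^2}$ in the second. Both inequalities follow by induction. For the last assertion, make the same computation with the outermost spatial field of $Z^I$ replaced by a difference quotient along its flow, which preserves $\Omega$.
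\end{proof}

\begin{lem}\label{weak}
Suppose that $(q,\psi)+(V,\na\psi)=0$ for all $\psi\in H^1$ and all times. Let $|I|\le m-1$, and assume that $Z^Jq,Z^JV\in L^2$ for $J\preceq I$. Then, for all $\psi\in H^1$,
\[
\big|(Z^Iq,\psi)+(Z^IV,\na\psi)\big|\lesssim\sum_{J\prec I}\|Z^JV\|\,\|\psi\|_{H^1}.
\]
\end{lem}

\begin{proof}
Time derivatives commute with the identity. For a spatial field $Z$ and smooth $\psi$, replace $\psi$ by $-\dv(\psi Z)$ and integrate by parts along $Z$. There is no boundary term, and we obtain
\[
(Zq,\psi)+(ZV,\na\psi)=\big((V\cdot\na)Z,\na\psi\big)+(V\cdot\na\dv Z,\psi).
\]
Iterate this substitution and conclude by density.
\end{proof}

\subsection{Proof of Proposition \ref{local}}\label{sec-loc}

Here $\ep$ is fixed and constants may depend on it. We use $r=\ln\rho$ as unknown, and let $r_j,u_j$ be the values of $\p_t^jr,\p_t^ju$ at $t=0$ given by the equations. The proof of \eqref{n2} applies at $t=0$, so $\W{\na u(0)}_{m-1}\le C_K$.

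Let $\mathcal B$ be the set of fields $v:[0,\tau]\to\cV$ such that $\p_t^jv(0)=u_j$ for $j\le m-1$ and
\[
\sup_{[0,\tau]}\big(\|v\|_m+\W{\na v}_{m-1}\big)+\|\p_t^mv\|_{L^2_tH^1}\le R .
\]
We will choose $R$ in terms of $K$, and then $\tau$ small. By weak compactness, $\mathcal B$ is complete for the norm $\|v\|_*=\|v\|_{L^\infty_tL^2}+\|v\|_{L^2_tH^1}$. Given $v\in\mathcal B$, we solve
\begin{equation}\label{iter}
\p_tr+v\cdot\na r=-\dv v,\qquad\rho\,\p_tu-\dv\cL u=\mathcal G:=-\rho v\cdot\na v-\ep^{-2}\na P(\rho),\qquad\rho=e^r,
\end{equation}
with data $(r_0,u_0)$ and the condition \eqref{BC} for $u$.

\emph{The set $\mathcal B$ is not empty.} In a chart, put $\Theta_sh(y,z)=h(y_1+s_1,y_2+s_2,e^{s_3}z)$. In the interior, use translations instead. Take $\theta\in C_c^\infty(\mathbb R^3)$ with integral $1$ and vanishing moments of orders $1,\dots,m$. If $h$ has $m-1-j$ spatial conormal derivatives in $H^2$, set
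\[
E_jh(t)=\frac{t^j}{j!}\int\theta(s)\,\Theta_{ts}h\,ds .
\]
We have $t\mathcal Z\Theta_{ts}=\na_s\Theta_{ts}$ and $t\p_t\Theta_{ts}=s\cdot\na_s\Theta_{ts}$. So, after integration by parts in $s$, each of the first $j$ derivatives $\p_t,\mathcal Z$ applied to $E_jh$ costs only a power of $t$. Later derivatives fall on $h$. Hence the derivatives of order at most $m-1$ are bounded in $H^2$, and those of order $m$ in $H^1$. The moment conditions give $\p_t^iE_jh(0)=\delta_{ij}h$ for $i\le m-1$. Also, $E_j$ preserves vanishing on $\p\Omega$.

Using a partition of unity and summing over $j\le m-1$, we obtain a field $v'$ with initial derivatives $u_j$, and a function $q$ that vanishes on $\p\Omega$ and has initial derivatives $u_j\cdot n$. Then $v'+(q-v'\cdot n)n$ belongs to $\mathcal B$ if $R\ge C_K$.

\emph{The density.} The field $v$ is Lipschitz and tangent, so $r$ is given by characteristics. For $|I|\le m-1$, Lemma \ref{prod}(b),(c) gives
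\begin{equation}\label{tr}
\big\|(\p_t+v\cdot\na)Z^I(r,\na r)\big\|\le C_R\big(1+\W r_{m-1}\big).
\end{equation}

Let us check that $\W r_{m-1}$ is finite. The bound \eqref{tr} also holds with spatial words only on both sides. Apply that version to $C^{m+1}$ approximations of $r_0$ and $v$, with $v$ still tangent, and pass to the weak limit. Such approximations are obtained in each chart by averaging over $\Theta_s$, translating in $z$, mollifying, and subtracting the trace from the approximation of $v\cdot n$. This gives the spatial regularity. The time derivatives are then read off, one at a time, from $\p_tr=-b(v)\cdot Zr-\dv v$, using \eqref{emb}. Their initial values are the $r_j$.

By \eqref{tr}, $Z^Ir\in C_tH^1$ for $|I|\le m-1$. If $\tau$ is small in terms of $R$, Gronwall's lemma gives $\W r_{m-1}\le C_K$. Likewise $\W v_{m-1}\le C(K+\sqrt\tau R)\le C_K$. The equation then gives $\p_t^mr\in C_tL^2$ and $\|r\|_m\le C_K$. Consequently $\|\mathcal G\|_{m-1}\le C_K$.

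We also have $\|\p_t^m\mathcal G\|_{\cV'}\le C_R$. Indeed all its terms lie in $L^2$, except $\na\p_t^mP(\rho)$ and $\rho v\cdot\na\p_t^mv$. These two are integrated by parts, using $\dv(\rho v)=-\p_t\rho\in L^\infty$. Thus $\|\p_t^m\mathcal G\|_{L^2_t\cV'}\le1$ for small $\tau$.

\emph{The velocity.} We take $W=\p_t^mu$ as unknown, so that
\[
u(t)=\sum_{j<m}\frac{t^j}{j!}u_j+\int_0^t\frac{(t-s)^{m-1}}{(m-1)!}W(s)\,ds ,
\]
and solve in $\cV'$
\[
\rho\,\p_tW+\mathfrak a(W,\cdot)+m\,\p_t\rho\,W=\p_t^m\mathcal G-\sum_{i=2}^m\binom mi\p_t^i\rho\,\p_t^{m+1-i}u,\qquad W(0)=u_m .
\]
Since $H^1\subset L^4$, the sum is bounded in $\cV'$ by $C_K(1+\int_0^t\|W\|_{H^1})$. By \eqref{korn}, the Galerkin method gives a solution $W\in C_tL^2\cap L^2_t\cV$ with $\|W\|_*\le C_K$.

The residual $\rho\p_tu+\mathfrak a(u,\cdot)-\mathcal G$ has zero $m$-th time derivative. Its derivatives of lower order vanish at $t=0$, by compatibility and the definition of the $u_j$. So $u$ solves \eqref{iter}, and $\|\p_t^ju\|_{H^1}\le C_K$ for $j\le m-1$.

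Next, $\|Z^Iu\|_{H^2}\le C_K$ for $|I|\le m-1$. We prove this by induction on the number of spatial letters of $I$. By \eqref{lame}, it suffices to bound in $L^2$ the terms $Z^J\rho\,Z^{J'}\p_tu$ of $Z^I(\rho\p_tu)$. If $|J|=m-1$, both factors are bounded in $H^1\subset L^4$. Otherwise $Z^J\rho$ is bounded in $L^\infty$. In that case $Z^{J'}\p_tu$ is either a pure time derivative, or a spatial derivative of a term already bounded by the induction hypothesis.

Thus $u\in\mathcal B$, provided $R$ is large in terms of $K$ and $\tau$ is small in terms of $R$.

\emph{Contraction and uniqueness.} Take $v^1,v^2\in\mathcal B$, and denote differences by a hat. Then
\begin{align*}
\p_t\hat r+v^1\cdot\na\hat r&=-\hat v\cdot\na r^2-\dv\hat v,\\
\rho^1\p_t\hat u-\dv\cL\hat u&=-\hat\rho\,(\p_tu^2+v^2\cdot\na v^2)-\rho^1\hat v\cdot\na v^2-\rho^1v^1\cdot\na\hat v-\ep^{-2}\na\big(P(\rho^1)-P(\rho^2)\big).
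\end{align*}
By \eqref{emb}, the first equation gives $\|\hat r\|\le C_R\sqrt\tau\|\hat v\|_*$. The right side of the second is bounded in $\cV'$ by $C_R(\|\hat r\|+\|\hat v\|)$. Hence $\|\hat u\|_*\le C_R\sqrt\tau\|\hat v\|_*$, and for small $\tau$ the map $v\mapsto u$ has a fixed point in $\mathcal B$.

For $|I|\le m-1$ we have $\p_tZ^Iu\in L^2_tH^1$, so $Z^Iu\in C_tH^1$. With the continuity properties of $r$ and $W$ found above, this shows that the solution is regular. The same difference estimate, with $v^i=u^i$, applies to any two solutions in the stated classes, and proves uniqueness. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{Al} T. Alazard, Incompressible limit of the nonisentropic Euler equations with the solid wall boundary conditions, \emph{Adv. Differential Equations} 10 (2005), 19--44.

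\bibitem{BB} J.-P. Bourguignon, H. Brezis, Remarks on the Euler equation, \emph{J. Funct. Anal.} 15 (1974), 341--363.

\bibitem{Ch} J. Chabrowski, On traces of solutions of linear elliptic systems and their application to the Dirichlet problem, \emph{Tsukuba J. Math.} 10 (1986), 35--46.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{KM} S. Klainerman, A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, \emph{Comm. Pure Appl. Math.} 34 (1981), 481--524.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{LM} P.-L. Lions, N. Masmoudi, Incompressible limit for a viscous compressible fluid, \emph{J. Math. Pures Appl.} 77 (1998), 585--627.

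\bibitem{MR} N. Masmoudi, F. Rousset, Uniform regularity for the Navier--Stokes equation with Navier boundary condition, \emph{Arch. Ration. Mech. Anal.} 203 (2012), 529--575.

\bibitem{MRS} N. Masmoudi, F. Rousset, C. Sun, Uniform regularity for the compressible Navier--Stokes system with low Mach number in bounded domains, arXiv:2106.06077; published version in \emph{J. Math. Pures Appl.} 161 (2022).

\bibitem{MRS2} N. Masmoudi, F. Rousset, C. Sun, Incompressible limit for the free surface Navier--Stokes system, arXiv:2110.07913.

\bibitem{MN} A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, \emph{Comm. Math. Phys.} 89 (1983), 445--464.

\bibitem{OW} Y. Ou, P. Wang, The anelastic approximation and convergence rate for the compressible Navier--Stokes equations with ill-prepared data in bounded domains, arXiv:2611.02831.

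\bibitem{OY} Y. Ou, L. Yang, Incompressible limit of isentropic Navier--Stokes equations with ill-prepared data in bounded domains, \emph{SIAM J. Math. Anal.} 54 (2022).

\bibitem{Sch} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \emph{Comm. Math. Phys.} 104 (1986), 49--75.

\bibitem{Sun} C. Sun, Uniform regularity in the low Mach number and inviscid limits for the full Navier--Stokes system in domains with boundaries, arXiv:2204.09799.

\end{thebibliography}
\end{document}
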